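\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Critical exponents on weighted graphs]{Critical exponents of superlinear elliptic inequalities on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J61; Secondary 35B33, 35R02, 60J45, 58J35}
\keywords{Semi-linear elliptic inequality, weighted graph, critical exponent, heat kernel, anchored isoperimetry}

\begin{abstract}
We determine the critical exponent $\sigma_*$ for positive solutions of
\begin{equation*}
\Delta u+u^{\sigma}\leq0
\end{equation*}
on an arbitrary infinite, connected, locally finite weighted graph. If the vertex measure is bounded below, then $\sigma_*=d_s/(d_s-2)_+$, where $d_s$ is the dimension given by the decay of the heat kernel, and $\sigma_*$ is tied to the Fujita exponent $\sigma_F$ by $\sigma_*=1/(2-\sigma_F)_+$. No doubling, Poincar\'e or 3G condition is assumed, and the method applies to Riemannian manifolds as well. We also prove the counterpart of Thomassen's transience test: on a graph of bounded geometry, an anchored isoperimetric inequality of dimension $d>2$ gives a positive solution whenever
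\begin{equation*}
\sigma\geq1+\frac{2d}{(d-1)(d-2)}.
\end{equation*}
This exponent is larger than $\frac d{d-2}$, and it is optimal for every integer $d\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(V,\mu)$ be an infinite, connected, locally finite weighted graph without loops. The weight $\mu_{xy}=\mu_{yx}\geq0$ is positive exactly when $x\sim y$. We put $\mu(x)=\sum_y\mu_{xy}$, $\mu(A)=\sum_{x\in A}\mu(x)$, and
\begin{equation*}
\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}(u(y)-u(x)).
\end{equation*}
A vertex $o$ is fixed, and $B(o,r)$ is the closed ball in the graph distance. We write $H\lesssim K$ if $H\leq CK$ for a constant $C$, and $H\asymp K$ if also $K\lesssim H$.

Let $P_t=e^{t\Delta}$ be the semigroup of the continuous time random walk $X_t$, and let $p_t(x,y)$ be its kernel with respect to $\mu$. The Green function and the Green operator are
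\begin{equation*}
g(x,y)=\int_0^\infty p_t(x,y)\,dt,\qquad Gf(x)=\sum_yg(x,y)f(y)\mu(y).
\end{equation*}
We abbreviate $g(o,\cdot)$ to $g$.

Our subject is the inequality
\begin{equation}\label{ineq}
\Delta u+u^\sigma\leq0\quad\text{in }V.
\end{equation}
It has no positive solution if $0<\sigma\leq1$, see \cite{GHS}. If $\sigma>1$, a positive solution satisfies $u^\sigma\leq-\Delta u<u$. Hence $u<1$, and $u$ is a solution for all larger exponents too. The problem is therefore to find the \emph{critical exponent}
\begin{equation*}
\sigma_*=\inf\{\sigma>1:\ \eqref{ineq}\text{ has a positive solution}\}\in[1,\infty].
\end{equation*}
On $\mathbb Z^d$ with $d\geq3$ it is Serrin's exponent $\frac d{d-2}$.

A positive solution is superharmonic and nonconstant, so this problem refines the question of recurrence or transience. That question has three classical answers: the volume test of Nash-Williams for recurrence, the isoperimetric test of Thomassen for transience, and the heat kernel criterion of P\'olya, which applies to every graph.

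The counterpart of the first answer is now known. Following the work of Grigor'yan and Sun \cite{GS} on manifolds, Gu, Huang and Sun \cite{GHS} found the sharp logarithmic volume condition for nonexistence on uniformly elliptic graphs. They conjectured that, on any graph, \eqref{ineq} has no positive solution if
\begin{equation}\label{volume}
\sum_{n=1}^\infty\frac{n^{2\sigma-1}}{\mu(B(o,n))^{\sigma-1}}=\infty.
\end{equation}
This was proved by Gu, Hao, Huang and Sun \cite{GHHS}, and on manifolds by Qin and Sun \cite{QS}. These results bound $\sigma_*$ only from below.

As for existence, it was shown in \cite{GSV} for manifolds and in \cite{GHHS} for graphs that solvability is equivalent to the inequality $G(g^\sigma)\lesssim g$, with $g$ truncated in the manifold case. This condition involves the Green function at all pairs of points. Those papers make it explicit under the 3G inequality, or under volume doubling and the Poincar\'e inequality.

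Here we give the counterparts of the other two answers, without any of these assumptions. Set
\begin{equation*}
g_t(x)=\int_t^\infty p_s(o,x)\,ds=P_tg(x),\qquad q(t)=\sup_{x\in V}g_t(x),\qquad
\gamma=\liminf_{t\to\infty}\frac{-\ln q(t)}{\ln t}.
\end{equation*}
On a recurrent graph $q\equiv\infty$, and we put $\gamma=0$. On a transient graph, $g_t(x)/g(o)$ is the probability that the walk started at $x$ visits $o$ after time $t$.

\begin{theorem}\label{main}
Let $(V,\mu)$ be arbitrary and let $\sigma>1$.
\begin{enumerate}
\item[(i)] If $\int_0^\infty q(t)^{\sigma-1}dt<\infty$, then \eqref{ineq} has a positive solution, and one can take $u\asymp g$.
\item[(ii)] If \eqref{ineq} has a positive solution, then $q(t)\lesssim t^{-\frac1{\sigma-1}}$.
\end{enumerate}
Consequently,
\begin{equation*}
\sigma_*=1+\frac1\gamma.
\end{equation*}
\end{theorem}

The theorem does not always decide the borderline case $\sigma=\sigma_*$. Section \ref{sec-ex} shows that no test based on the order of magnitude of $q$ can do so.

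To express $\sigma_*$ through a dimension, let
\begin{equation*}
p^*(t)=\sup_{x\in V}p_t(o,x),\qquad d_s=2\liminf_{t\to\infty}\frac{-\ln p^*(t)}{\ln t}.
\end{equation*}
On a Cayley graph $p^*(t)=p_t(o,o)$, and $d_s$ is the usual spectral dimension. The \emph{Fujita exponent} $\sigma_F$ is the infimum of all $\sigma>1$ for which $\partial_tv\geq\Delta v+v^\sigma$ has a positive solution on $[0,\infty)\times V$.

\begin{theorem}\label{dimension}
Assume that $\inf_x\mu(x)>0$. If $d_s\leq2$, then $\sigma_*=\infty$ and $\sigma_F\geq2$. If $d_s>2$, then
\begin{equation*}
\sigma_*=\frac{d_s}{d_s-2}=\frac1{2-\sigma_F},
\end{equation*}
where $d_s/(d_s-2)$ means $1$ for $d_s=\infty$.
\end{theorem}

We turn to isoperimetry. We say that $(V,\mu)$ has \emph{bounded geometry} if $\mu_{xy}\geq1$ on all edges and $\mu(x)\leq D$ on all vertices, for some $D$. Write $\mu(\partial S)=\sum_{x\in S,\,y\notin S}\mu_{xy}$. The \emph{anchored isoperimetric inequality} of dimension $d$ states that, for some $c_0\in(0,1]$,
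\begin{equation}\label{anch}
\mu(\partial S)\geq c_0\,\mu(S)^{1-\frac1d}\quad\text{for all finite connected }S\ni o.
\end{equation}
Thomassen \cite{T} proved that \eqref{anch} with $d>2$ implies transience. If the inequality holds for all finite sets, then $d_s\geq d$ by Varopoulos \cite{Va}, and Theorem \ref{dimension} gives $\sigma_*\leq\frac d{d-2}$. The anchored inequality leads to a different exponent, and existence persists at the exponent itself.

\begin{theorem}\label{anchored}
Let $d>2$ and
\begin{equation*}
\sigma_d=1+\frac{2d}{(d-1)(d-2)}.
\end{equation*}
If $(V,\mu)$ has bounded geometry and satisfies \eqref{anch}, then \eqref{ineq} has a positive solution for every $\sigma\geq\sigma_d$. For each integer $d\geq3$ there is such a graph on which \eqref{ineq} has no positive solution for any $\sigma<\sigma_d$.
\end{theorem}

For instance, $\sigma_3=4$, while Serrin's exponent is $3$. We have not proved optimality for non-integer $d$.

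Theorem \ref{main} and its proof have three further consequences. First, the volume test is exact under a heat kernel upper bound alone. In \cite{GHHS} its exactness was obtained from volume doubling, the Poincar\'e inequality and uniform ellipticity.

\begin{corollary}\label{cor-vol}
Let $\sigma>1$, and assume that $p^*(t)\lesssim1/\mu(B(o,\sqrt t))$ for $t\geq1$. Then \eqref{ineq} has a positive solution if and only if the series in \eqref{volume} converges.
\end{corollary}

Second, we can describe the graphs on which the corresponding equation is solvable for some exponent. For results on lattices, see \cite{HL,GN}.

\begin{theorem}\label{equation}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\gamma>0$;
\item[(b)] $\Delta u+u^\sigma=0$ has a positive solution for some $\sigma>1$;
\item[(c)] $\Delta u+u^\sigma=0$ has a positive solution for all large enough $\sigma$.
\end{enumerate}
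\end{theorem}

Third, when $\sigma_*=1$ one can locate the threshold on a logarithmic scale.

\begin{theorem}\label{logarithmic}
Let $\alpha>0$. The inequality
\begin{equation}\label{logineq}
\Delta u+\frac{\kappa u}{\ln^\alpha(1+1/u)}\leq0\quad\text{in }V
\end{equation}
has a positive solution for some $\kappa>0$ if and only if $q(t)\lesssim\exp(-ct^{\frac1{1+\alpha}})$ for some $c>0$.
\end{theorem}

\begin{remark}
On a Cayley graph the last condition is equivalent to the same bound for $p_t(o,o)$, so it is invariant under quasi-isometries of groups \cite{PS1}. For polycyclic groups of exponential growth, $-\ln p_t(o,o)\asymp t^{1/3}$ for large $t$ (see \cite{A}), and the condition reads $\alpha\geq2$. For the lamplighter groups $\mathbb Z_2\wr\mathbb Z^k$ the order is $t^{k/(k+2)}$ (see \cite{PS2}), and it reads $\alpha\geq2/k$. All these groups grow exponentially, so volume growth cannot tell them apart.
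\end{remark}

Finally, the first two theorems are not special to graphs.

\begin{theorem}\label{manifold}
Let $M$ be a connected Riemannian manifold without boundary, not necessarily complete, and let $P_t$ be its minimal heat semigroup. Fix a nonzero $\phi\in C_c^\infty(M)$ with $\phi\geq0$, and put
\begin{equation*}
g_t=\int_t^\infty P_s\phi\,ds,\qquad g=g_0,\qquad q(t)=\sup_Mg_t,\qquad p^*(t)=\sup_MP_t\phi.
\end{equation*}
Then Theorem \ref{main} holds for classical solutions on $M$. If $\sup_xp_1(x,x)<\infty$, in particular if $M$ is any domain in $\mathbb R^n$, then the conclusions of Theorem \ref{dimension} hold as well.
\end{theorem}

Let us comment on the methods. The solution in Theorem \ref{main}(i) is a weighted time integral of the heat kernel. It is verified by cutting that integral, separately at each vertex, into two equal halves. Part (ii) is an adaptation of Weissler's bound \cite{We} for the semilinear heat equation, which we derive by a concave change of the unknown in the spirit of \cite{BCMR}. A related necessary condition, on level sets of $g$, appears in \cite{GSV,GHHS}. The formula $\sigma_F=1+2/d_s$ goes back to \cite{We,Me}.

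Theorem \ref{anchored} needs a different construction, because the integral in Theorem \ref{main}(i) can diverge at $\sigma=\sigma_d$. We replace the distance from $o$ to $x$ by the least boundary of a connected set containing both points, and we run De Giorgi's iteration on connected components of level sets. Lemma \ref{levels} is a version of the level set argument of \cite{BK,LMS,DR}. Pendant paths, which give our example, were used by Vir\'ag \cite{Vi} to study anchored expansion.

Section \ref{sec2} proves Theorems \ref{main} and \ref{dimension}, and Section \ref{sec3} proves the existence part of Theorem \ref{anchored}. The three consequences are derived in Section \ref{sec4}, and manifolds are treated in Section \ref{sec5}. Section \ref{sec-ex} contains the example that establishes sharpness.

\section{Proof of Theorems \ref{main} and \ref{dimension}}\label{sec2}

We use the following standard facts, see \cite{Ba}. On a transient graph, $g(x)/g(o)$ is the probability of hitting $o$ from $x$. Every nonnegative superharmonic function satisfies
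\begin{equation}\label{riesz}
u\geq G(-\Delta u).
\end{equation}
Every nonnegative supersolution $w$ of the heat equation satisfies $w(t,\cdot)\geq P_tw(0,\cdot)$.

Since $p_t(o,x)\leq1/\mu(o)$ and $|\partial_tp_t(o,x)|\leq2/\mu(o)$, the functions $p^*$ and $q$ are continuous when finite. The inequality $p_{t+1}(o,x)\geq\mu(o')p_1(o,o')p_t(o',x)$ shows that $\gamma$ and $d_s$ do not depend on $o$.

\begin{lemma}\label{exist}
Let $h:(0,\infty)\to(0,\infty)$ be nondecreasing. Let $a\in C^1[0,\infty)$ be positive, with $b=a'/a$ nonincreasing. Assume that, for all $t\geq0$,
\begin{equation}\label{ode}
y(t):=\sup_{x\in V}\int_t^\infty a(s)p_s(o,x)\,ds<\infty\qquad\text{and}\qquad b(t)\geq2h(2y(t)).
\end{equation}
Then $u(x)=\int_0^\infty a(s)p_s(o,x)\,ds$ satisfies $\Delta u+uh(u)\leq0$.
\end{lemma}

\begin{proof}
Fix $x$ and write $p_s$ for $p_s(o,x)$. By local finiteness and the heat equation,
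\begin{equation*}
\Delta u(x)=\lim_{N\to\infty}\int_0^Na(s)\partial_sp_s\,ds
=\lim_{N\to\infty}\Big(a(N)p_N-a(0)p_0-\int_0^Na'(s)p_s\,ds\Big).
\end{equation*}
Since $a(s)p_s$ is integrable, $a(N)p_N\to0$ along a sequence. Hence
\begin{equation*}
-\Delta u(x)\geq\int_0^\infty b(s)a(s)p_s\,ds.
\end{equation*}
Choose $T=T(x)$ with $\int_0^Ta(s)p_s\,ds=\int_T^\infty a(s)p_s\,ds=u(x)/2$. Then $u(x)\leq2y(T)$. As $b$ is positive and nonincreasing, we obtain
\begin{equation*}
-\Delta u(x)\geq\tfrac12b(T)u(x)\geq h(2y(T))u(x)\geq h(u(x))u(x).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{decay}
Let $F\in C^1(0,\infty)$ be positive and convex, with $F(0+)=0$ and $\Psi(s):=\int_s^\infty dr/F(r)<\infty$ for $s>0$.
\begin{enumerate}
\item[(i)] If $v>0$ satisfies $\partial_tv\geq\Delta v+F(v)$ on $[0,\infty)\times V$, then $P_tv(0,\cdot)\leq\Psi^{-1}(t)$ for $t>0$.
\item[(ii)] If $u>0$ satisfies $\Delta u+F(u)\leq0$ in $V$, then $q(t)\lesssim\Psi^{-1}(t)$.
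\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi$ is a decreasing bijection of $(0,\infty)$. Put $\Phi_t(s)=\Psi^{-1}(\Psi(s)+t)$, so that $\Phi_t(s)\leq s$. We have $\partial_t\Phi_t=-F(\Phi_t)$ and
\begin{equation*}
\Phi_t'(s)=\frac{F(\Phi_t(s))}{F(s)}>0,\qquad
\Phi_t''(s)=\frac{F(\Phi_t(s))}{F(s)^2}\big(F'(\Phi_t(s))-F'(s)\big)\leq0.
\end{equation*}
By concavity, $w=\Phi_t(v)$ satisfies
\begin{equation*}
\partial_tw=\Phi_t'(v)\big(\partial_tv-F(v)\big)\geq\Phi_t'(v)\Delta v\geq\Delta w.
\end{equation*}
Therefore $P_tv(0,\cdot)\leq w(t,\cdot)\leq\Psi^{-1}(t)$, which is (i).

In (ii), inequality \eqref{riesz} gives $u\geq cg$ with $c=\mu(o)F(u(o))$. Applying (i) to $v=u$, we get $cg_t\leq P_tu\leq\Psi^{-1}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), take
\begin{equation*}
h(s)=s^{\sigma-1},\qquad a(t)=\frac12\exp\Big(-2\int_t^\infty q(s)^{\sigma-1}ds\Big).
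\end{equation*}
Then $b=2q^{\sigma-1}$ is nonincreasing and $y\leq q/2$, so \eqref{ode} holds. Lemma \ref{exist} gives a solution with $a(0)g\leq u\leq g/2$.

Part (ii) is Lemma \ref{decay}(ii) for $F(s)=s^\sigma$, in which case $\Psi^{-1}(t)=((\sigma-1)t)^{-\frac1{\sigma-1}}$.

Finally, (i) applies when $\gamma(\sigma-1)>1$, and (ii) shows that solvability implies $\gamma(\sigma-1)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
We compare $d_s$ first with $\gamma$ and then with $\sigma_F$.

\medskip

Step 1. If $d_s>2$, integration in time shows that the graph is transient and $\gamma\geq d_s/2-1$.

Conversely, let the graph be transient. Since $\inf\mu>0$, the spectral theorem gives, for each $k\geq1$,
\begin{equation}\label{analytic}
|\partial_t^{k+1}g_t(x)|=|\partial_t^kp_t(o,x)|\leq C_kt^{-k}\qquad(x\in V,\ t\geq1).
\end{equation}
Choose numbers $e_0,\dots,e_k$ such that $Q'(0)=\sum_je_jQ(j)$ for all polynomials $Q$ of degree at most $k$. For any $\ell>0$, Taylor's formula yields
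\begin{equation*}
\Big|\ell\,\partial_tg_t(x)-\sum_{j=0}^ke_jg_{t+j\ell}(x)\Big|\leq C_k'\ell^{k+1}t^{-k}.
\end{equation*}
Recall that $\partial_tg_t(x)=-p_t(o,x)$. With $\ell=t^{1-\varepsilon}$, we obtain
\begin{equation*}
p^*(t)\lesssim t^{\varepsilon-1}q(t)+t^{-k\varepsilon}.
\end{equation*}
Letting $k\to\infty$ and then $\varepsilon\to0$ in the resulting bound for $d_s$ gives $d_s/2\geq\gamma+1$. Thus $\gamma=(d_s/2-1)_+$ on every graph under consideration, and Theorem \ref{main} gives the formula for $\sigma_*$ in terms of $d_s$.

\medskip

Step 2. If $\partial_tv\geq\Delta v+v^\sigma$ has a positive global solution, Lemma \ref{decay}(i) gives $p^*(t)\lesssim t^{-\frac1{\sigma-1}}$. Hence $\sigma\geq1+2/d_s$. If $\sigma>1+2/d_s$, then
\begin{equation*}
v(t,x)=\exp\Big(-\int_{t+1}^\infty p^*(s)^{\sigma-1}ds\Big)\,p_{t+1}(o,x)
\end{equation*}
is positive and satisfies $\partial_tv-\Delta v=p^*(t+1)^{\sigma-1}v\geq v^\sigma$. So $\sigma_F=1+2/d_s$, and the theorem follows.
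\end{proof}

\section{Proof of Theorem \ref{anchored}}\label{sec3}

In this section $(V,\mu)$ has bounded geometry and satisfies \eqref{anch} with $d>2$. Every finite nonempty set $S$ then has $\mu(S)\geq1$ and $\mu(\partial S)\geq1$. We write
\begin{equation*}
\mathcal E(f_1,f_2)=\sum_{\{x,y\}}\mu_{xy}(f_1(x)-f_1(y))(f_2(x)-f_2(y)),\qquad\mathcal E(f)=\mathcal E(f,f),
\end{equation*}
where the sum runs over edges. For a finite set $K$, let $G_K$ be the Green operator with zero boundary values outside $K$. If $\nu\geq0$, then $G_K\nu$ increases to $G\nu$ as $K\uparrow V$.

The role of the distance to $o$ will be played by
\begin{equation*}
\beta(x)=\inf\{\mu(\partial S):\ S\text{ finite and connected},\ o,x\in S\}.
\end{equation*}
The function $S\mapsto\mu(\partial S)$ is subadditive. Adding a single vertex to a competitor shows that $|\beta(x)-\beta(y)|\leq D$ for $x\sim y$. Adding a finite connected set $S$ to a competitor for $\beta(z)$ shows that
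\begin{equation}\label{glue}
\max\big\{\beta(x),\,c_0\mu(S)^{1-\frac1d}\big\}\leq\beta(z)+\mu(\partial S)\qquad\text{for all }x,z\in S.
\end{equation}

\begin{lemma}\label{levels}
Let $f\geq0$ be finitely supported and let $0\leq t_0<f(x_0)$. Denote by $S_t$ the component of $\{f>t\}$ containing $x_0$. Let $I,J$ be positive nondecreasing functions on $[1,\infty)$ with $I(v)\leq v$. Assume that, for $0\leq t\leq t_0$,
\begin{equation*}
\mu(\partial S_t)\geq I(\mu(S_t)),\qquad\sum_{x\in S_t}(-\Delta f)(x)\mu(x)\leq J(\mu(S_t)).
\end{equation*}
Then
\begin{equation*}
t_0\leq6\sum_{n\geq0:\ 2^{n+1}>\mu(S_{t_0})}\frac{2^nJ(2^{n+1})}{I(2^n)^2}.
\end{equation*}
\end{lemma}

\begin{proof}
As long as $t_j\geq0$, define
\begin{equation*}
v_j=\mu(S_{t_j}),\qquad\delta_j=\frac{2J(v_j)}{I(v_j)},\qquad t_{j+1}=t_j-\delta_j.
\end{equation*}
Along every edge leaving $S_{t_j}$ the function $f$ drops. By summation by parts, the sum of these drops, weighted by $\mu_{xy}$, is at most $J(v_j)$. So the edges with a drop larger than $\delta_j$ have total weight at most $I(v_j)/2$, and the other boundary edges have total weight at least $I(v_j)/2$. If $t_{j+1}\geq0$, the outer endpoints of the latter edges belong to $S_{t_{j+1}}$. Hence
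\begin{equation*}
v_{j+1}\geq v_j+I(v_j)/2.
\end{equation*}
As $f$ is finitely supported, the procedure stops, and $t_0\leq\sum_j\delta_j$. The number of indices $j$ with $2^n\leq v_j<2^{n+1}$ is at most $1+2^{n+1}/I(2^n)\leq3\cdot2^n/I(2^n)$. For each of them $\delta_j\leq2J(2^{n+1})/I(2^n)$.
\end{proof}

\begin{lemma}\label{three}
The graph is transient, and the following hold with constants $C,c>0$ depending only on $d$ and $c_0$.
\begin{enumerate}
\item[(i)] Let $\nu\geq0$ be finitely supported with $\sum\nu\mu\leq L$, and let $0<t<G\nu(o)$. Then the component of $\{G\nu>t\}$ containing $o$ has measure at most $C(L/t)^{\frac d{d-2}}$.
\item[(ii)] Let $R\geq1$. If $\mu(\Omega)\leq R^d$ and $\beta\leq R$ on $\Omega$, then $G1_\Omega\leq CR^{\frac{2d}{d-1}}$ on $V$.
\item[(iii)] Let $A$ be finite and connected, and let $0<\lambda\leq1$. Assume that $\mu(\partial S)\geq\lambda\mu(S)^{1-\frac1d}$ for all finite connected $S\supset A$. Then every finitely supported $f$ with $f\geq1$ on $A$ satisfies $\mathcal E(f)\geq c\lambda^2\mu(A)^{1-\frac2d}$.
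\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{levels} to $f=G_K\nu$ with $x_0=o$, $I(v)=c_0v^{1-1/d}$ and $J=L$. It gives $t\leq CL\mu(S_t)^{-\frac{d-2}d}$ for $t<f(o)$. In particular $G_K\nu(o)\leq CL$ for all $K$, so the graph is transient. As $K\uparrow V$, the sets $S_t$ increase to the component in question, which proves (i).

(ii) By the maximum principle it suffices to bound $G_K1_\Omega$ at a vertex $x_0\in\Omega$, for $K\supset\Omega$. Put $m=(2R/c_0)^{\frac d{d-1}}$. By \eqref{glue} with $z=x_0$, Lemma \ref{levels} applies with
\begin{equation*}
I(v)=\begin{cases}1,&v<m,\\ \frac{c_0}2v^{1-\frac1d},&v\geq m,\end{cases}\qquad J(v)=\min\{v,R^d\}.
\end{equation*}
Therefore
\begin{equation*}
G_K1_\Omega(x_0)\lesssim\sum_{2^n<m}4^n+\sum_{n\geq0}2^{n(\frac2d-1)}\min\{2^n,R^d\}\lesssim m^2+R^2\lesssim R^{\frac{2d}{d-1}}.
\end{equation*}

(iii) Let $K$ be the support of $f$. Let $f_0$ be equal to $1$ on $A$, equal to $0$ outside $K$, and harmonic in $K\setminus A$. Then
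\begin{equation*}
\mathcal E(f)\geq\mathcal E(f_0)=\sum_{x\in A}(-\Delta f_0)(x)\mu(x).
\end{equation*}
Apply Lemma \ref{levels} to $f_0$ with $x_0\in A$, $t_0=\frac12$, $I(v)=\lambda v^{1-1/d}$ and $J=\mathcal E(f_0)$. All the sets $S_t$ contain $A$, so $\frac12\leq C\lambda^{-2}\mathcal E(f_0)\mu(A)^{\frac2d-1}$.
\end{proof}

The next lemma is the main point. Small sets far from $o$ obey no useful isoperimetric inequality. However, by the maximum principle, the level sets of a harmonic function stretch across a long range of values of $\beta$, and this restores the inequality.

\begin{lemma}\label{growth}
For every $\theta\in(0,1)$ there is $\delta=\delta(\theta,d,c_0,D)\in(0,1)$ with the following property. Let $R,s>0$ and let $u$ be positive and superharmonic on $V$. Assume that $u$ is harmonic and at most $4s$ on $\{\beta>\theta R\}$, and that
\begin{equation*}
\mu(\{u>s/2\})\leq\delta R^d.
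\end{equation*}
Then $u\leq s$ on $\{\beta>R\}$.
\end{lemma}

\begin{proof}
Suppose that $u(x_0)>s$ and $\beta(x_0)>R$. For $k\geq0$ put
\begin{equation*}
t_k=s(1-2^{-k-1}),\qquad r_k=R-(1-\theta)2^{-k}R.
\end{equation*}
Let $A_k$ be the component of $\{u>t_k,\ \beta>r_k\}$ containing $x_0$. These sets are finite and decreasing. Constants below depend only on $\theta,d,c_0,D$.

\medskip

Step 1. The set $A_k$ has a neighbor at which $\beta\leq r_k$. Otherwise $u\leq t_k$ on the outer boundary of $A_k$, contrary to the maximum principle. So $A_k$ contains a vertex $z$ with $\beta(z)\leq r_k+D$.

Let $S\supset A_k$ be finite and connected. By \eqref{glue} with $x=x_0$,
\begin{equation*}
(1-\theta)2^{-k}R=R-r_k\leq D+\mu(\partial S)\leq(D+1)\mu(\partial S).
\end{equation*}
Using \eqref{glue} once more, we get
\begin{equation}\label{iso}
c_0\mu(S)^{1-\frac1d}\leq R+D+\mu(\partial S)\leq C2^k\mu(\partial S).
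\end{equation}

\medskip

Step 2. Put
\begin{equation*}
f=(u-t_k)_+,\qquad\eta=\min\Big\{1,\frac{(\beta-r_k)_+}{r_{k+1}-r_k}\Big\},\qquad\psi=\eta1_{A_k}.
\end{equation*}
Expanding the squares gives the identity
\begin{equation*}
\mathcal E(\psi f)=\mathcal E(f,\psi^2f)+\sum_{\{x,y\}}\mu_{xy}f(x)f(y)(\psi(x)-\psi(y))^2.
\end{equation*}
The first term on the right is nonpositive, because $\Delta f\geq0$ on $A_k$.

In the sum, only edges with $x\in A_k$ and $f(y)>0$ contribute. For such an edge, either $y\in A_k$ or $\beta(y)\leq r_k$. In both cases $\psi(y)=\eta(y)$, so $|\psi(x)-\psi(y)|\leq C2^k/R$. Superharmonicity at $x$ gives $u(y)\leq Du(x)\leq4Ds$. Hence
\begin{equation}\label{cacc}
\mathcal E(\psi f)\leq C4^ks^2R^{-2}\mu(A_k).
\end{equation}

\medskip

Step 3. On $A_{k+1}$ we have $\psi f\geq2^{-k-2}s$. By \eqref{iso}, Lemma \ref{three}(iii) applies to $A_{k+1}$ with $\lambda=c2^{-k}$. Together with \eqref{cacc}, it gives
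\begin{equation*}
\mu(A_{k+1})^{1-\frac2d}\leq C64^kR^{-2}\mu(A_k).
\end{equation*}
Thus $y_k=R^{-d}\mu(A_k)$ satisfies $y_{k+1}\leq(C64^ky_k)^{\frac d{d-2}}$ and $y_0\leq\delta$. Since $\frac d{d-2}>1$, this forces $y_k\to0$ when $\delta$ is small enough. That is impossible, as $x_0\in A_k$ for all $k$.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{anchored}]
It suffices to treat $\sigma=\sigma_d$. Put $\rho_j=2^{\frac j{d-2}}$. The choice of $\sigma$ means that
\begin{equation}\label{exponent}
\rho_j^{\frac{2d}{d-1}}=2^{j(\sigma-1)},\qquad\sigma>\frac d{d-2}.
\end{equation}
Start from $u_0=g/g(o)$ and $\Omega_0=\{o\}$. For a small $\kappa>0$ and $j\geq1$, define
\begin{equation*}
\Omega_j=\{u_{j-1}>2^{-j}\},\qquad w_j=\kappa2^{-j\sigma}G1_{\Omega_j},\qquad u_j=u_{j-1}+w_j.
\end{equation*}
The sets $\Omega_j$ increase with $j$.

\medskip

Step 1. Let $L=1+1/g(o)$, and let $C_1=C(2L)^{\frac d{d-2}}$ with $C$ from Lemma \ref{three}(i). Take $\delta$ from Lemma \ref{growth} for $\theta=2^{-\frac1{d-2}}$, and choose $\Lambda\geq D$ with $C_1\leq\delta\Lambda^d$. We claim that, if $\kappa$ is small enough, then for all $j\geq1$:
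\begin{enumerate}
\item[(a)] $\Omega_j$ is connected and $\mu(\Omega_j)\leq C_1\rho_j^d$;
\item[(b)] $\beta\leq\Lambda\rho_j$ on $\Omega_j$;
\item[(c)] $w_j\leq2^{-j}$ on $V$.
\end{enumerate}
Note that (b) also holds for $j=0$, since $\beta(o)\leq D$. By \eqref{exponent} we may require from the outset that $\kappa C_1\sum_{j\geq1}2^{-j\sigma}\rho_j^d\leq1$.

Assume the claim for all indices smaller than $j$. Then $u_{j-1}=G\nu$, where $\nu\geq0$ is supported in the finite connected set $\Omega_{j-1}$ and $\sum\nu\mu\leq L$. Let $0<t\leq2^{-j}$. By the maximum principle, each component of $\{G_K\nu>t\}$ meets the support of $\nu$. Also $\Omega_{j-1}\subset\{u_{j-1}>t\}$. Letting $K\uparrow V$, we see that $\{u_{j-1}>t\}$ is connected. Lemma \ref{three}(i) now gives
\begin{equation}\label{weak}
\mu(\{u_{j-1}>2^{-j-1}\})\leq C_1\rho_j^d\leq\delta(\Lambda\rho_j)^d,
\end{equation}
and (a) follows.

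Outside $\Omega_{j-1}$ the function $u_{j-1}$ is harmonic and at most $4\cdot2^{-j}$. For $j=1$ this bound is clear, and for $j\geq2$ it follows from $u_{j-1}=u_{j-2}+w_{j-1}$ and (c). By (b) for $j-1$, both properties hold on $\{\beta>\theta\Lambda\rho_j\}$. In view of \eqref{weak}, Lemma \ref{growth} applies with $R=\Lambda\rho_j$ and $s=2^{-j}$. This proves (b).

Finally, Lemma \ref{three}(ii) with $R=\Lambda\rho_j$ and \eqref{exponent} give $w_j\leq\kappa C\Lambda^{\frac{2d}{d-1}}2^{-j}$. Hence (c) holds if $\kappa$ is small, independently of $j$.

\medskip

Step 2. Let $u=u_0+\sum_{j\geq1}w_j$, so that $0<u\leq2$. Given $x\in V$, let $j\geq1$ be the first index with $x\in\Omega_j$. It exists because $u_0(x)>0$. If $j\geq2$, then
\begin{equation*}
u(x)\leq u_{j-2}(x)+\sum_{i\geq j-1}2^{-i}\leq6\cdot2^{-j},
\end{equation*}
and the same bound is clear for $j=1$. Therefore
\begin{equation*}
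-\Delta u(x)\geq\kappa2^{-j\sigma}\geq\kappa6^{-\sigma}u(x)^\sigma.
\end{equation*}
A small multiple of $u$ solves \eqref{ineq}.
\end{proof}

\section{Proof of Corollary \ref{cor-vol} and Theorems \ref{equation} and \ref{logarithmic}}\label{sec4}

\begin{proof}[Proof of Corollary \ref{cor-vol}]
If the series diverges, there is no positive solution by the theorem of \cite{GHHS} quoted at \eqref{volume}. Assume that it converges, and put $b_j=4^j/\mu(B(o,2^j))$. Grouping its terms dyadically gives $\sum_j4^jb_j^{\sigma-1}<\infty$. The hypothesis on $p^*$ yields
\begin{equation*}
q(4^k)\lesssim\sum_{j\geq k}b_j\lesssim\sup_{j\geq k}2^{\frac{j-k}{\sigma-1}}b_j.
\end{equation*}
Hence
\begin{equation*}
\sum_{k\geq0}4^kq(4^k)^{\sigma-1}\lesssim\sum_{k\geq0}\sum_{j\geq k}2^{j+k}b_j^{\sigma-1}\lesssim\sum_{j\geq0}4^jb_j^{\sigma-1}<\infty,
\end{equation*}
and Theorem \ref{main}(i) applies.
\end{proof}

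\begin{proof}[Proof of Theorem \ref{equation}]
Clearly (c) implies (b), and (b) implies (a) by Theorem \ref{main}. Assume (a).

\medskip

Step 1. We may assume that $V\setminus\{o\}$ has no finite component. Indeed, if $U$ is one, let $o'\in U$ be a vertex farthest from $o$. Then $V\setminus\{o'\}$ is connected, and we replace $o$ by $o'$.

We claim that $g(y)<g(o)$ for all $y\sim o$. Otherwise, by the strong maximum principle, $g\equiv g(o)$ on the infinite component $U$ of $V\setminus\{o\}$ that contains $y$. For fixed $t$, the probability that the walk from $x\in U$ stays in $U$ up to time $t$ tends to $1$ as $x$ moves away from $o$. Hence $q(t)=g(o)$ for all $t$, contrary to (a).

Every path to $o$ passes through a neighbor of $o$. So $w=g/g(o)$ satisfies
\begin{equation*}
\theta:=\sup_{x\neq o}w(x)=\max_{y\sim o}w(y)<1.
\end{equation*}

\medskip

Step 2. Fix $\tau>1+1/\gamma$ and $\lambda\in(1,1/\theta)$. Theorem \ref{main}(i) and \eqref{riesz} give $G(w^\tau)\lesssim g$. The set
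\begin{equation*}
\mathcal K=\{v:\ v(o)=1,\ 0\leq v\leq\lambda w\}
\end{equation*}
is convex, and compact for pointwise convergence. For $v\in\mathcal K$ and $\sigma\geq\tau$, we have $v^\sigma\leq(\lambda\theta)^{\sigma-\tau}\lambda^\tau w^\tau$ outside $o$. Hence
\begin{equation*}
\mu(o)g\leq G(v^\sigma)\leq\big(1+C(\lambda\theta)^{\sigma-\tau}\big)\mu(o)g,
\end{equation*}
with $C$ independent of $v$ and $\sigma$. For all large $\sigma$, the map $v\mapsto G(v^\sigma)/G(v^\sigma)(o)$ therefore sends $\mathcal K$ into itself. It is continuous by dominated convergence, so it has a fixed point $v$ by the Schauder--Tychonoff theorem. This $v$ is positive and satisfies $-\Delta v=\kappa v^\sigma$ for some $\kappa>0$. Then $u=\kappa^{\frac1{\sigma-1}}v$ solves the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logarithmic}]
Put $h(s)=\kappa\ln^{-\alpha}(1+1/s)$ and $\theta=\frac1{1+\alpha}$.

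Suppose that \eqref{logineq} has a positive solution. The function $F(s)=\int_0^sh(r)\,dr$ is convex, and $\frac s2h(\frac s2)\leq F(s)\leq sh(s)$. Since $h(s)\geq\kappa s^\alpha$, Lemma \ref{decay}(ii) applies to $F$. For small $s$ we have $\Psi(s)\lesssim\ln^{1+\alpha}(1/s)$. This gives $q(t)\lesssim\exp(-ct^\theta)$.

Conversely, assume this bound. Then $q\leq C_0e^{-2\xi}$, where $\xi(t)=c_1(1+t)^\theta$ for some $c_1>0$. Take $a=e^\xi/(4C_0)$, so that $b=\xi'$ is decreasing. By Fubini's theorem,
\begin{equation*}
y(t)\leq a(t)q(t)+\int_t^\infty a'(s)q(s)\,ds\leq\tfrac12e^{-\xi(t)}.
\end{equation*}
Since $\alpha\theta=1-\theta$, we get for small $\kappa$
\begin{equation*}
2h(2y(t))\leq2\kappa\xi(t)^{-\alpha}=2\kappa c_1^{-\alpha}(1+t)^{\theta-1}\leq b(t).
\end{equation*}
Lemma \ref{exist} now provides a solution.
\end{proof}

\section{Proof of Theorem \ref{manifold}}\label{sec5}

We follow Section \ref{sec2}, with $P_s\phi(x)$ in place of $p_s(o,x)$. Inequality \eqref{riesz} and the minimality of $P_t$ hold on $M$ by the maximum principle on an exhaustion, see \cite{G}. The functions $q$ and $p^*$ are continuous when finite, because $P_s\phi$ and $\partial_sP_s\phi=P_s\Delta\phi$ are bounded.

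For Theorem \ref{main}(i), take the same bounded increasing function $a$. The function $u=\int_0^\infty a(s)P_s\phi\,ds$ is bounded, and the integration by parts in Lemma \ref{exist} gives, in the sense of distributions,
\begin{equation*}
-\Delta u=a(0)\phi+\int_0^\infty a'(s)P_s\phi\,ds.
\end{equation*}
Here $a'$ is integrable, and $\Delta^kP_s\phi=P_s\Delta^k\phi$ is bounded uniformly in $s$ for each $k$. By elliptic regularity, the right-hand side and $u$ are smooth. The rest of the proof of Lemma \ref{exist} is unchanged.

In Lemma \ref{decay} with $F(s)=s^\sigma$, the inequality $\Delta\Phi_t(v)\leq\Phi_t'(v)\Delta v$ follows from the chain rule. A positive classical solution of \eqref{ineq} satisfies $-\Delta u\gtrsim\phi$, so $u\gtrsim g$ by \eqref{riesz}. This proves Theorem \ref{main}(ii) on $M$.

Step 2 in the proof of Theorem \ref{dimension} carries over, since $v(0,\cdot)\gtrsim\phi$ for any positive continuous $v$. Step 1 used the lower bound on $\mu$ only in \eqref{analytic}. On $M$, the spectral theorem gives for $t\geq1$
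\begin{equation*}
|\partial_t^kP_t\phi(x)|\leq p_1(x,x)^{1/2}\|\Delta^kP_{t-1/2}\phi\|_{L^2}\leq C_kp_1(x,x)^{1/2}t^{-k}\|\phi\|_{L^2},
\end{equation*}
which replaces \eqref{analytic}. \qed

\section{An example}\label{sec-ex}

Let $n\geq3$ be an integer and let $\tau>\frac n{n-2}$. For $k\geq1$ put
\begin{equation*}
z_k=(2^k,0,\dots,0)\in\mathbb Z^n,\qquad\ell_k=2^{-k(n-2)},\qquad m_k=\big\lceil\ell_k^{-\frac{\tau-1}2}\big\rceil.
\end{equation*}
At each $z_k$ we attach, by one end, a path $L_k$ of $m_k$ new vertices. All edges have weight $1$, and $o$ is the origin. Call the resulting graph $V_{n,\tau}$.

\begin{theorem}\label{example}
The graph $V_{n,\tau}$ has bounded geometry, and for large $r$ and $t$
\begin{equation*}
\mu(B(o,r))\asymp r^n,\qquad q(t)\asymp t^{-\frac1{\tau-1}}.
\end{equation*}
Inequality \eqref{ineq} has a positive solution on it if and only if $\sigma\geq\tau$. If $\tau=\sigma_n$, the graph satisfies \eqref{anch} with $d=n$.
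\end{theorem}

\begin{proof}
The paths contribute $O(r\ln r)$ to $\mu(B(o,r))$, which gives the volume estimate. They carry no current from a pole in $\mathbb Z^n$. Hence, for $x,y\in\mathbb Z^n$,
\begin{equation*}
g(x,y)\asymp(1+|x-y|)^{2-n},\qquad g(x,\cdot)=g(x,z_k)\ \text{ on }L_k.
\end{equation*}

\medskip

Step 1. We construct a solution for $\sigma=\tau$. Let $f(x)=(1+|x|)^{2-n}$ on $\mathbb Z^n$ and $f=\ell_k$ on $L_k$, and put $u=G(f^\tau)$. Since $m_k^2\ell_k^\tau\asymp\ell_k$, for $x\in\mathbb Z^n$ we have
\begin{equation*}
u(x)\lesssim\sum_{y\in\mathbb Z^n}\frac{(1+|y|)^{-(n-2)\tau}}{(1+|x-y|)^{n-2}}+\sum_{k\geq1}\frac{\ell_k}{m_k(1+|x-z_k|)^{n-2}}.
\end{equation*}
The first sum is $\lesssim f(x)$ because $(n-2)\tau>n$. So is the second, because $1+|x|\leq2^{k+1}(1+|x-z_k|)$ and $\sum_k1/m_k<\infty$.

The increment of $u$ along each edge of $L_k$ is at most $2m_k\ell_k^\tau$. So on $L_k$ we have $u\leq u(z_k)+2m_k^2\ell_k^\tau\lesssim\ell_k$. Thus $-\Delta u=f^\tau\gtrsim u^\tau$ everywhere, and a small multiple of $u$ solves \eqref{ineq}. By Theorem \ref{main}(ii), $q(t)\lesssim t^{-\frac1{\tau-1}}$.

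\medskip

Step 2. Start the walk at the free end $x$ of $L_k$. Until it leaves $L_k$, it is a reflected simple random walk. By Kolmogorov's inequality, it stays in $L_k$ up to time $t=m_k^2/2$ with probability at least $\frac12$. Therefore
\begin{equation*}
q(m_k^2/2)\geq\mathbb E_xg(X_t)\geq\tfrac12g(z_k)\asymp m_k^{-\frac2{\tau-1}}.
\end{equation*}
As $q$ is nonincreasing and $m_{k+1}\asymp m_k$, we get $q(t)\gtrsim t^{-\frac1{\tau-1}}$ for large $t$. Theorem \ref{main}(ii) then excludes positive solutions for $\sigma<\tau$.

\medskip

Step 3. Let $\tau=\sigma_n$, so that $m_k\asymp2^{\frac{kn}{n-1}}$. Let $S\ni o$ be finite and connected, and put $b=\mu(\partial S)$. The set $S_0=S\cap\mathbb Z^n$ is connected, and the isoperimetric inequality of $\mathbb Z^n$ gives $\mu(S_0)\lesssim b^{\frac n{n-1}}$.

If $S$ meets $L_k$, then $z_k\in S_0$, so $S_0$ meets each hyperplane $\{x_1=j\}$ with $0\leq j\leq2^k$. Each of these hyperplanes contains a boundary edge of $S$, whence $2^k\leq b$. Consequently
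\begin{equation*}
\mu(S\setminus S_0)\leq2\sum_{2^k\leq b}m_k\lesssim b^{\frac n{n-1}},
\end{equation*}
and \eqref{anch} follows.
\end{proof}

The graph $V_{d,\sigma_d}$ completes the proof of Theorem \ref{anchored}. The example also shows that the gap between the two parts of Theorem \ref{main} cannot be closed in terms of the order of $q$. Both $\mathbb Z^4$ and $V_{5,2}$ have $q(t)\asymp1/t$ for large $t$. For $\sigma=2$, inequality \eqref{ineq} has a positive solution on $V_{5,2}$, while by \eqref{volume} it has none on $\mathbb Z^4$.

\end{document}
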